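\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\let\phi=\varphi
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Cl}{Cl}
\newcommand*{\E}{\mathscr{E}}
\newcommand*{\B}{\mathscr{B}}
\newcommand*{\Gr}{\mathscr{G}}
\newcommand*{\g}{\mathfrak{g}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\pd}{\partial}
\newcommand{\cprime}{\/{\mathsurround=0pt$'$}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{coord}{Coordinates}
\newtheorem*{example}{Example}

\begin{document}

\title[A universal zero-curvature representation]{The Lax pair of the
  Gibbons--Tsarev equation as a universal zero-curvature representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

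\begin{abstract}
  Lax pairs with a derivative in the spectral parameter are zero-curvature
  representations with values in an algebra of gauge symmetries~\cite{K}. For
  the Gibbons--Tsarev equation, we find the smallest algebra to which the
  Laurent expansion of this representation reduces, and we prove a converse.
  Up to gauge equivalence, every finite-dimensional zero-curvature
  representation, of any jet order, is a homomorphic image of the Lax pair
  plus a central multiple of one conservation law. Consequently, all such
  representations reduce to nilpotent algebras, and the space of local
  conservation laws has dimension seven. The classification extends to all
  levels of the tower of coverings generated by the Lax pair.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the \emph{Gibbons--Tsarev equation}~\cite{GT}
\begin{equation}\label{eq:GT}
  z_{yy}+z_xz_{xy}-z_yz_{xx}+1=0
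\end{equation}
together with its one-dimensional covering
\begin{equation}\label{eq:cov}
  \phi_x=\frac{1}{z_y+z_x\phi-\phi^2},\qquad
  \phi_y=\frac{\phi-z_x}{z_y+z_x\phi-\phi^2}.
\end{equation}
When the fiber coordinate is treated as a parameter~$\lambda$, the first
integrals of~\eqref{eq:cov} satisfy the Lax pair
\begin{equation}\label{eq:lax}
  \psi_x=\frac{1}{\lambda^2-z_x\lambda-z_y}\,\psi_\lambda,\qquad
  \psi_y=\frac{\lambda-z_x}{\lambda^2-z_x\lambda-z_y}\,\psi_\lambda.
\end{equation}
Krasil{\cprime}shchik~\cite{K} described this passage geometrically for an
arbitrary covering. His main result is that it always produces a
zero-curvature representation (ZCR) with values in the Lie algebra of gauge
$\mathscr{V}$-symmetries. That algebra is very large, and the statement holds
for trivial coverings too. So two questions remain, already
for~\eqref{eq:lax}: (a)~how far can the algebra be reduced? (b)~which ZCRs of
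the equation does the construction miss? In particular, could there be a
matrix Lax pair of the usual solitonic kind, perhaps of high order?

We answer both questions for Equation~\eqref{eq:GT}. Let~$L_m$ be the Lie
algebra with the basis~$e_m,e_{m+1},\dots$ and the
bracket~$[e_i,e_j]=(j-i)e_{i+j}$. Expanded at~$\lambda=\infty$, the Lax pair
reduces to an explicit ZCR~$\Omega_5$ with values in the completion of~$L_5$,
and none of its truncations reduces further. Moreover, every smooth ZCR
of~\eqref{eq:GT} with values in a finite-dimensional Lie algebra~$\g$ is gauge
equivalent to
\begin{equation*}
  \rho(\Omega_5)+c\,\kappa .
\end{equation*}
Here~$\rho\colon L_5\to\g$ is a homomorphism, $c\in\g$ commutes with its
image, and~$\kappa$ is the conservation law
\begin{equation}\label{eq:kappa}
  \kappa=(z_xz_{xx}^2+2z_{xx}z_{xy})\,dx+(z_yz_{xx}^2+z_{xy}^2)\,dy .
\end{equation}
The pair~$(\rho,c)$ is unique up to conjugation. There is no restriction on
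the jet order or on the dependence on~$x$, $y$, $z$, and the result holds both
locally and globally. With~$L_m$ in place of~$L_5$, it also covers ZCRs that
depend on the Laurent coefficients of~$\psi$. Unlike the construction
of~\cite{K}, this converse is specific to the equation. It does not classify
general nonlinear coverings.

The closest earlier work is that of Baran, Blaschke, Krasil{\cprime}shchik and
Marvan~\cite{BBKM}. They constructed the tower of coverings used below, proved
it irreducible, and found a Witt algebra of nonlocal symmetries in it (see
also~\cite{HKMV}). By computing cosymmetries of low order they obtained seven
local conservation laws, one of which is~$-\kappa/2$. Our theorem shows that
this list is complete. Conservation laws of the same type as~$\kappa$ were
studied in~\cite{FF}. Odesskii and Sokolov~\cite{OS} classified two-component
systems having Lax pairs like~\eqref{eq:lax} and noted that such pairs are flat
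connections with values in vector fields. Odesskii~\cite{O} encoded
Gibbons--Tsarev systems by commutation relations which, in the present case,
are those of~$L_2$. The idea of describing ZCRs of all orders by homomorphisms
from Lie algebras attached to the equation was developed by Igonin and
Manno~\cite{IM1,IM2} for evolution equations. To our knowledge, no such
description was known for~\eqref{eq:GT}.

Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:infinity}
we construct the normal forms. Section~\ref{sec:char} contains the vanishing
result that bounds the order of a ZCR, and Section~\ref{sec:reduction} uses it
to bring any ZCR to a polynomial form. The main theorem and its consequences
are in Section~\ref{sec:main}.

\section{Notation and conventions}
\label{sec:notation}

We use the language of differential coverings~\cite{KV}. Let~$\E$ be the
infinite prolongation of~\eqref{eq:GT}, with total derivatives~$D_x$, $D_y$
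and horizontal differential~$d_h$. As internal coordinates we take~$x$, $y$,
$z$ and
\begin{equation*}
  r_k=D_x^k(z_x),\qquad s_k=D_x^k(z_y),\qquad k\geq0 .
\end{equation*}
All functions on~$\E$ and on its coverings are smooth and depend on finitely
many coordinates.

Throughout, $\g$ is a real Lie algebra of dimension~$d<\infty$. Complex
algebras are regarded as real ones. We realize~$\g$ by matrices and denote
by~$\Gr$ the corresponding connected Lie group. A $\g$-valued \emph{ZCR} is a
horizontal form~$\alpha=A\,dx+B\,dy$ such that
\begin{equation*}
  D_xB-D_yA+[A,B]=0 .
\end{equation*}
A $\Gr$-valued function~$S$ takes it to the \emph{gauge equivalent} ZCR
\begin{equation*}
  \alpha^S=S\alpha S^{-1}-(d_hS)S^{-1}.
\end{equation*}
For~$\g=\R$ and~$\Gr=\R_{>0}$, the gauge classes form the space~$\Cl$ of
conservation laws modulo trivial ones.

\section{The Lax pair at infinity}
\label{sec:infinity}

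We realize~$L_m$ by the vector fields~$e_n=-\lambda^{1-n}\pd_\lambda$ and
write~$\hat L_m$ for the algebra of formal series in the~$e_n$, $n\geq m$.
System~\eqref{eq:lax} reads~$(d_h+\varpi)\psi=0$, where
\begin{equation}\label{eq:theta}
  \varpi=\sum_{n\geq2}\theta_ne_n,\qquad
  \theta_2=dy,\quad\theta_3=dx,\quad
  \theta_{n+2}=z_x\theta_{n+1}+z_y\theta_n .
\end{equation}
Its compatibility means that~$d_h+\varpi$ is flat. Substituting
$\psi=\lambda+\sum_{k\geq1}\psi_k\lambda^{-k}$, we get
\begin{equation}\label{eq:tower}
  d_h\psi_k=\sum_{n\geq2}\theta_nV_n(\psi_k),\qquad
  V_n=\frac{\pd}{\pd\psi_{n-1}}-\sum_{k\geq1}k\psi_k\frac{\pd}{\pd\psi_{k+n}} .
\end{equation}
The fields~$V_n$ are gauge $\mathscr{V}$-symmetries of~\cite{K} written in
Laurent coefficients. From~$V_n\psi=-e_n\psi$ one
gets~$[V_i,V_j]=(j-i)V_{i+j}$.

The first three equations in~\eqref{eq:tower} are solved by~$\psi_1=y$,
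$\psi_2=x$, $\psi_3=z-y^2/2$. For~$m\geq5$, let~$\E_m$ be the covering of~$\E$
with the nonlocal variables~$\psi_4,\dots,\psi_{m-2}$, so that~$\E_5=\E$.
Let~$\E_\infty$ be the covering with all the~$\psi_k$. Up to numbering, this
is the tower of~\cite{BBKM}. From now on we fix a finite~$m\geq5$ and put
\begin{equation*}
  K=m(d+1).
\end{equation*}

\begin{coord}
  Coordinates on~$\E_m$ are~$p=(\psi_1,\dots,\psi_{m-2})$ and~$r_k$, $s_k$. On
  the $p$-space, the fields~$V_2,\dots,V_{m-1}$ form a frame, and~$V_n=0$
  for~$n\geq m$. For a function~$f(p)$ one has~$d_hf=\sum\theta_nV_nf$.

  A \emph{box} is a subset of~$\E_m$ obtained by restricting finitely many
  coordinates to open intervals. Boxes form a base of the topology, and~$\E_m$
  itself is a box.

  A function or a form has \emph{order}~$\leq n$ if it depends only on~$p$ and
  on~$r_k$, $s_k$ with~$k\leq n$. Order~$-1$ means dependence on~$p$ alone. If
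  $\alpha$ and~$\alpha^S=A'dx+B'dy$ have order~$\leq n$, where~$n\geq0$,
  then~$S$ has order~$\leq n-1$. This follows by inspecting the highest
  variables in
  \begin{equation}\label{eq:gauge}
    D_xS=SA-A'S .
  \end{equation}
\end{coord}

Put~$\mu=\lambda+\sum_{k=1}^{m-2}\psi_k\lambda^{-k}$. By~\eqref{eq:tower},
$(V_n+e_n)\mu=O(\lambda^{1-m})$ for all~$n\geq2$. Hence there are unique
horizontal forms~$\omega_n$ on~$\E_m$ such that
\begin{equation*}
  (d_h+\varpi)\mu=-\sum_{n\geq m}\omega_n\,\mu^{1-n},
\end{equation*}
and we set
\begin{equation*}
  \Omega_m=\sum_{n\geq m}\omega_ne_n .
\end{equation*}
Let~$M$ be the substitution~$\chi(\lambda)\mapsto\chi(\mu)$ in Laurent series.
By the chain rule,
\begin{equation}\label{eq:conj}
  M^{-1}(d_h+\varpi)M=d_h+\Omega_m ,
\end{equation}
so~$\Omega_m$ is an $\hat L_m$-valued ZCR. Collecting the terms
with~$\theta_n$, we obtain
\begin{equation}\label{eq:Omega}
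  \Omega_m=\sum_{n=2}^{m-1}\theta_n\,\varepsilon_n(p)
  +\sum_{n\geq m}\theta_n\,\sigma_p(e_n).
\end{equation}
Here~$\varepsilon_n(p)\in\hat L_m$, and~$\sigma_p(e)=M^{-1}eM$ is an
automorphism of~$\hat L_m$ that preserves every~$\hat L_k$, $k\geq m$.

\begin{example}
  For~$m=5$ one has~$\mu=\lambda+y\lambda^{-1}+x\lambda^{-2}
  +(z-y^2/2)\lambda^{-3}$ and
  $\omega_5=(z_x^2+z_y-y)\,dx+(z_xz_y-2x)\,dy$.
\end{example}

\begin{lemma}\label{lem:tail}
  Any homomorphism~$\rho\colon L_m\to\g$ has nilpotent image,
  and~$\rho(e_n)=0$ for~$n>K$.
\end{lemma}

\begin{proof}
  The kernel~$I$ is a nonzero ideal. Let~$l=2m+2$. For~$j=m$, $m+1$, $m+2$ we
  have
  \begin{equation*}
    [e_{l-j},[e_j,e_n]]=\big(n^2+(j-l)n+lj-2j^2\big)e_{n+l}.
  \end{equation*}
  These three polynomials in~$n$ are linearly independent, by the Vandermonde
  determinant. So~$I$ is invariant under the map~$e_n\mapsto(n-t)e_{n+l}$ for
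  every~$t$. Such maps delete the terms of an element of~$I$ one at a time,
  and therefore~$I$ contains some~$e_k$. Then it contains all~$e_n$
  with~$n>2k$. Thus~$\rho(L_m)$ is nilpotent, of class at most~$d$.
  For~$n>K$, the element~$e_n$ is a nonzero multiple
  of~$(\ad e_m)^de_{n-md}$, so it lies in~$I$.
\end{proof}

We extend every such~$\rho$ to~$\hat L_m$ by zero on~$\hat L_{K+1}$. A
pair~$(\rho,c)$ is called \emph{admissible} if~$c\in\g$ commutes
with~$\rho(L_m)$. In other words, admissible pairs are
homomorphisms~$L_m\oplus\R\to\g$. The form~\eqref{eq:kappa} is closed (we check
this in the next section), so an admissible pair defines the ZCR
\begin{equation}\label{eq:normal}
  \alpha_{\rho,c}=\rho(\Omega_m)+c\,\kappa .
\end{equation}

\section{Characteristic coordinates}
\label{sec:char}

Call a point of~$\E_m$ \emph{regular} if~$\Delta=z_x^2+4z_y\neq0$ there. Near
such a point, let~$u$, $v$ be the roots of~$\lambda^2-z_x\lambda-z_y$, and put
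\begin{equation*}
  X=D_y+uD_x,\qquad Y=D_y+vD_x,\qquad\delta=\frac1{u-v},\qquad h=\delta^2 .
\end{equation*}
Since~$z_x=u+v$ and~$z_y=-uv$, the identity~$D_yz_x=D_xz_y$
becomes~$Yu+Xv=0$, while~\eqref{eq:GT} becomes~$vYu+uXv=1$. Therefore
\begin{equation}\label{eq:XY}
  Xv=\delta,\qquad Yu=-\delta,\qquad[X,Y]=2h(X-Y).
\end{equation}
By~\eqref{eq:theta}, $\theta_n(X)=u^{n-2}$ and~$\theta_n(Y)=v^{n-2}$. Every
statement below has a symmetric counterpart, obtained by exchanging~$(X,u)$
with~$(Y,v)$ and replacing~$\delta$ by~$-\delta$.

\begin{coord}
  Set~$u_k=X^ku$, $v_k=Y^kv$ and
  \begin{equation*}
    q_k=Yu_k,\qquad h_j=(X+2h)^j(h).
  \end{equation*}
  Relations~\eqref{eq:XY} give
  \begin{equation*}
    q_{k+1}=(X+2h)q_k-2hu_{k+1},\qquad
    (X+2h)\delta^j=(j+2)\delta^{j+2}-ju_1\delta^{j+1}.
  \end{equation*}
  In particular, $q_0=-\delta$ and~$q_1=-3\delta^3-hu_1$. By induction, $q_k$
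  is a polynomial in~$\delta,u_1,\dots,u_k$, and~$h_j$ is a polynomial
  in~$\delta,u_1,\dots,u_j$. For~$k\geq1$ and~$j\geq0$ they satisfy
  \begin{equation}\label{eq:degrees}
    \begin{gathered}
      q_k=-(2k+1)!!\,\delta^{2k+1}+\dotsb,\qquad
      h_j=2^j(j+1)!\,\delta^{2j+2}+\dotsb,\\
      \pd q_k/\pd u_k=-(2k-1)h,
    \end{gathered}
  \end{equation}
  where the dots denote terms of lower degree in~$\delta$.

  From~$X=Y+(u-v)D_x$ we see that~$u_k=(u-v)^kD_x^ku$ modulo terms of lower
  order, and similarly for~$v_k$. So~$p$, $u_k$, $v_k$ are local coordinates,
  and they define the same notion of order as before. In these coordinates
  \begin{equation}\label{eq:Y}
    Y=T(v)+\sum_{k\geq0}v_{k+1}\frac{\pd}{\pd v_k}
    +\sum_{k\geq0}q_k\frac{\pd}{\pd u_k},\qquad
    T(v)=\sum_{n=2}^{m-1}v^{n-2}V_n .
  \end{equation}

  Where~$\Delta<0$, we have~$v_k=\bar u_k$ and~$Y=\bar X$. There we use
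  complex-valued functions and Wirtinger derivatives, and `independent
  of~$v_k$' means annihilated by~$\pd/\pd v_k$. With this convention the
  computations are the same for both signs of~$\Delta$.
\end{coord}

\begin{example}
  One has~$\kappa(X)=(z_{xy}+uz_{xx})^2=(u_1+\delta)^2$
  and~$X\log|\Delta|=2\delta(u_1-\delta)$. Hence the
  form~$\kappa_0=\kappa-d_h\log|\Delta|$ satisfies
  \begin{equation}\label{eq:kappa0}
    \kappa_0(X)=u_1^2+3h,\qquad\kappa_0(Y)=v_1^2+3h .
  \end{equation}
  Both~$(Y+2h)\kappa_0(X)$ and~$(X+2h)\kappa_0(Y)$
  equal~$6\delta^3(v_1-u_1)+12\delta^4$. By~\eqref{eq:XY}, this means
  that~$\kappa_0$ is closed. Regular points are dense, so~$\kappa$ is closed
  everywhere.
\end{example}

The degrees of~$q_k$ in~$\delta$ are odd and those of~$h_j$ are even. This has
the following consequence.

\begin{lemma}\label{lem:parity}
  Let~$t\neq0$ and~$\gamma$ be constants, and let~$j\geq1$. If a scalar
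  function~$w$ on an open set of regular points
  satisfies~$(Y+th)w=\gamma h_j$, then~$\gamma=0$ and~$w=0$.
\end{lemma}

\begin{proof}
  If~$w$ is independent of~$v_l$ for all~$l>k$, then differentiation of the
  equation in~$v_{k+1}$ gives~$\pd w/\pd v_k=0$. By descending induction, $w$
  is independent of all~$v_k$, $k\geq0$. Both sides of the equation are now
  Laurent polynomials in~$\delta$ with coefficients independent of~$v$. We may
  compare these coefficients, because terms of different degrees are
  eigenfunctions of~$(u-v)\pd_v$ with different eigenvalues. The term~$T(v)w$
  contains no positive powers of~$\delta$.

  Suppose that~$w$ depends on some~$u_n$ with~$n\geq1$, and take the largest
  such~$n$. By~\eqref{eq:degrees} and~\eqref{eq:Y}, the left-hand side has
  degree~$2n+1$ wherever~$w_{u_n}\neq0$. The right-hand side is zero or has
  degree~$2j+2$, a contradiction. So the left-hand side
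  is~$T(v)w-\delta w_u+t\delta^2w$. Since~$2j+2>2$, we get~$\gamma=0$, and
  then~$w=0$.
\end{proof}

For a $\g$-valued horizontal 1-form~$\alpha$, put~$F=\alpha(X)$
and~$G=\alpha(Y)$. The zero-curvature condition is
\begin{equation}\label{eq:ZC}
  (X+2h)G-(Y+2h)F+[F,G]=0 .
\end{equation}
When it holds, the operators~$\nabla_X=X+\ad F$ and~$\nabla_Y=Y+\ad G$ on
$\g_\CC$-valued functions satisfy
\begin{equation}\label{eq:nabla}
  \nabla_Y\nabla_X=(\nabla_X+2h)\nabla_Y-2h\nabla_X .
\end{equation}

\begin{proposition}\label{prop:vanish}
  Let~$\alpha$ be a ZCR and~$a$ be a $\g_\CC$-valued function on an open set
  of regular points.
  \begin{enumerate}
  \item If~$\nabla_Ya=kha$ with a constant~$k\neq0$, then~$a=0$.
  \item If~$\nabla_Ya=0$, then~$\nabla_Xa=0$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Put~$a_i=\nabla_X^ia$. Induction based on~\eqref{eq:nabla} gives
  \begin{equation*}
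    \nabla_Ya_i=\sum_{j=0}^i\gamma_{i,j}\,h_j\,a_{i-j},\qquad
    \gamma_{i,j}=k\binom ij-2\binom i{j+1}.
  \end{equation*}
  Suppose that~$a\not\equiv0$. Let~$N$ be the largest number such
  that~$a_0,\dots,a_{N-1}$ are linearly independent at some point;
  then~$1\leq N\leq d$. Near this point,
  \begin{equation*}
    a_N=w_1a_{N-1}+\dots+w_Na_0
  \end{equation*}
  with smooth scalar functions~$w_l$. Apply~$\nabla_Y$ to this equality. The
  coefficients of~$a_{N-1}$ give
  \begin{equation*}
    (Y+2h)w_1=\gamma_{N,1}h_1=N(k-N+1)h_1 .
  \end{equation*}
  By Lemma~\ref{lem:parity}, $w_1=0$ and~$k=N-1$. As~$k\neq0$, we
  have~$N\geq2$. The coefficients of~$a_{N-2}$ now give
  \begin{equation*}
    (Y+4h)w_2=\gamma_{N,2}h_2=\frac{N^3-N}{6}\,h_2 ,
  \end{equation*}
  which contradicts Lemma~\ref{lem:parity}.

  (2) By~\eqref{eq:nabla}, $\nabla_Y(\nabla_Xa)=-2h\nabla_Xa$, and part~(1)
  applies.
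\end{proof}

\section{Reduction to a polynomial form}
\label{sec:reduction}

Call a $\g$-valued form \emph{special} if it can be written as
\begin{equation}\label{eq:special}
  \sum_{n=2}^Kf_n(p)\,\theta_n+c(p)\,\kappa .
\end{equation}
We put~$f_n=0$ for~$n>K$. The forms~$\theta_n$ and~$\kappa$ are linearly
independent over~$\R$, as their values on~$X$ show. Gauge
transformations~$S(p)$ preserve the class of special forms.

Our aim in this section is to make an arbitrary ZCR special. We lower its
order by successive gauge transformations, which is a standard device
(cf.~\cite{IM1}). Proposition~\ref{prop:vanish} removes the obstructions.

\begin{lemma}\label{lem:order}
  Near a regular point, any ZCR is gauge equivalent to one with
  \begin{equation}\label{eq:first}
    F=au_1^2+3bh+f(p,u),\qquad G=bv_1^2+3ah+g(p,v).
  \end{equation}
  Here~$a$ and~$b$ depend on~$p$ only and are annihilated by~$\nabla_X$
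  and~$\nabla_Y$, and
  \begin{equation}\label{eq:funct}
    T(u)g-T(v)f+[f,g]+\frac{f_u+g_v}{u-v}-\frac{2(f-g)}{(u-v)^2}
    +\frac{12(a-b)}{(u-v)^4}=0 .
  \end{equation}
\end{lemma}

\begin{proof}
  Let the ZCR have order~$\leq n$, where~$n\geq1$.
  Differentiating~\eqref{eq:ZC} in~$u_{n+1}$ and in~$v_{n+1}$, we
  get~$G_{u_n}=0$ and~$F_{v_n}=0$. In particular, $XG$ is affine in~$u_n$. On
  functions of order~$\leq n$, formula~\eqref{eq:degrees} gives
  $\pd_{u_n}Y=(Y-(2n-1)h)\pd_{u_n}$. Thus, differentiating~\eqref{eq:ZC} twice
  in~$u_n$, or twice in~$v_n$, we obtain
  \begin{equation}\label{eq:top}
    \nabla_YF_{u_nu_n}=4(n-1)hF_{u_nu_n},\qquad
    \nabla_XG_{v_nv_n}=4(n-1)hG_{v_nv_n}.
  \end{equation}

  Let~$n\geq2$. By Proposition~\ref{prop:vanish}(1), $F=F_1u_n+F_0$
  and~$G=G_1v_n+G_0$, where~$F_i$, $G_i$ have order~$\leq n-1$. The
  coefficient of~$u_nv_n$ in~\eqref{eq:ZC} is
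  \begin{equation}\label{eq:flat}
    \frac{\pd G_1}{\pd u_{n-1}}-\frac{\pd F_1}{\pd v_{n-1}}+[F_1,G_1]=0 .
  \end{equation}
  So the form~$F_1\,du_{n-1}+G_1\,dv_{n-1}$, which is real for either sign
  of~$\Delta$, is flat along the $(u_{n-1},v_{n-1})$-planes. Locally there is
  a $\Gr$-valued function~$S$ of order~$\leq n-1$ with~$S_{u_{n-1}}=SF_1$
  and~$S_{v_{n-1}}=SG_1$. It transforms the ZCR to one of order~$\leq n-1$.
  Hence we may assume that~$n=1$.

  Put~$a=\frac12F_{u_1u_1}$ and~$b=\frac12G_{v_1v_1}$. By~\eqref{eq:top} and
  Proposition~\ref{prop:vanish}(2),
  \begin{equation}\label{eq:const}
    \nabla_Xa=\nabla_Ya=\nabla_Xb=\nabla_Yb=0 .
  \end{equation}
  Differentiation in~$u_2$ and~$v_2$ shows that~$a$ and~$b$ have
  order~$\leq0$. Thus
  \begin{equation*}
    F=au_1^2+F_1u_1+F_0,\qquad G=bv_1^2+G_1v_1+G_0
  \end{equation*}
  with coefficients of order~$\leq0$. The coefficient of~$u_1v_1$
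  in~\eqref{eq:ZC} again gives~\eqref{eq:flat}, so a gauge transformation of
  order~$\leq0$ makes~$F_1=G_1=0$. It conjugates~$a$ and~$b$ and
  preserves~\eqref{eq:const}.

  Splitting~\eqref{eq:const} in powers of~$u_1$ and~$v_1$, we now find
  that~$a$ and~$b$ are independent of~$u$ and~$v$ and that~$[a,b]=0$. The
  coefficients of the monomials~$u_1$ and~$v_1$ in~\eqref{eq:ZC} give
  \begin{equation*}
    \pd_uG_0=-6\delta^3a,\qquad\pd_vF_0=6\delta^3b ,
  \end{equation*}
  and~\eqref{eq:first} follows. The part of~\eqref{eq:ZC} free of~$u_1$
  and~$v_1$ is
  \begin{equation*}
    (T(u)+\delta\pd_v+2h)G_0-(T(v)-\delta\pd_u+2h)F_0+[F_0,G_0]=0 .
  \end{equation*}
  By~\eqref{eq:const}, $T(u)a+[f,a]=0$ and~$T(v)b+[g,b]=0$, so this equation
  reduces to~\eqref{eq:funct}.
\end{proof}

So far, $f$ and~$g$ are defined only for~$u$ and~$v$ in two small disjoint
sets, and one cannot put~$u=v$ in~\eqref{eq:funct}. The next lemma overcomes
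this.

\begin{lemma}\label{lem:entire}
  In Lemma~\ref{lem:order}, $a=b$. The functions~$f$ and~$g$ are restrictions
  of one smooth function, which is entire in its second argument.
\end{lemma}

\begin{proof}
  We may assume that~\eqref{eq:funct} holds for~$(p,u,v)\in U\times I\times
  J$, where~$U$ is an open set in the $p$-space. If~$\Delta>0$, then~$I$
  and~$J$ are disjoint real intervals. If~$\Delta<0$, they are disjoint
  conjugate discs. Indeed, in that case~$f$ and~$g$ are holomorphic in~$u$
  and~$v$, respectively, so the identity extends from~$v=\bar u$ to~$I\times
  J$.

  Apply~$\pd_v^{m-2}$ to~\eqref{eq:funct} and fix~$v=\zeta\in J$. The
  term~$T(v)f$ has degree at most~$m-3$ in~$v$ and disappears. The coefficient
  of~$f_u$ becomes~$(m-2)!\,(u-\zeta)^{1-m}$. We obtain a linear ordinary
  differential equation
  \begin{equation*}
    f_u=R_1(p,u)f+R_0(p,u)
  \end{equation*}
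  in the finite-dimensional space~$\g_\CC$. Its coefficients are Laurent
  polynomials in~$u-\zeta$ that depend smoothly on~$p$. Let~$\ell_\zeta$ be a
  closed vertical ray that starts at~$\zeta$ and does not meet~$I$. Its
  complement is simply connected, so~$f$ extends to a smooth function
  on~$U\times(\CC\setminus\ell_\zeta)$, holomorphic in~$u$.

  Do this for two points~$\zeta,\zeta'\in J$ with different real parts. The
  two extensions agree on~$I$, and hence on the connected
  set~$\CC\setminus(\ell_\zeta\cup\ell_{\zeta'})$. The rays are disjoint, so
  the extensions glue to an entire function of~$u$. The same argument applies
  to~$g$.

  By analytic continuation, \eqref{eq:funct} holds for all complex~$u\neq v$.
  Multiplying by~$(u-v)^4$ and letting~$v\to u$, we get~$a=b$. Doing the same
  with~$(u-v)^2$, we then get~$f=g$.
\end{proof}

Write~$f=g=\sum_{n\geq2}f_n(p)u^{n-2}$. Applying~$\pd_v-\pd_u$ to the
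polynomial~$(u^k-v^k)/(u-v)$ gives
\begin{equation*}
  \frac{2(u^k-v^k)}{(u-v)^2}-\frac{k(u^{k-1}+v^{k-1})}{u-v}
  =\sum_{i+j=k-2}(j-i)u^iv^j .
\end{equation*}
So, for~$a=b$ and~$f=g$, Equation~\eqref{eq:funct} is equivalent to
\begin{equation}\label{eq:witt}
  V_if_j-V_jf_i+[f_i,f_j]=(j-i)f_{i+j},\qquad i,j\geq2 .
\end{equation}
This way of encoding the Witt relations by a generating function appears
in~\cite[Remark~3.2]{O}.

\begin{proposition}\label{prop:local}
  Near a regular point, any ZCR is gauge equivalent to a special one.
\end{proposition}

\begin{proof}
  Apply Lemmas~\ref{lem:order} and~\ref{lem:entire}. The elements~$a$
  and~$f_n$ lie in~$\g$; for~$\Delta<0$ this follows from~$G=\bar F$.
  Since~$V_n=0$ for~$n\geq m$, relations~\eqref{eq:witt} show
  that~$e_n\mapsto f_n(p)$ is a homomorphism~$L_m\to\g$ for each~$p$. By
  Lemma~\ref{lem:tail}, $f_n=0$ for~$n>K$. In view of~\eqref{eq:kappa0}, the
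  ZCR~\eqref{eq:first} is therefore
  \begin{equation*}
    \alpha=\sum_{n=2}^Kf_n\theta_n+a\kappa_0 .
  \end{equation*}
  By~\eqref{eq:const}, $d_ha+[\alpha,a]=0$. Hence~$S=\exp(-a\log|\Delta|)$
  transforms~$\alpha$ to~$\alpha+a\,d_h\log|\Delta|$, which is special.
\end{proof}

It remains to make the reduction global and to cross the locus~$\Delta=0$.

\begin{proposition}\label{prop:global}
  Any ZCR on a box~$\B\subset\E_m$ is gauge equivalent on~$\B$ to a special
  one.
\end{proposition}

\begin{proof}
  Say that~$\alpha$ has \emph{depth}~$\leq l$ if, near every regular point
  of~$\B$, there is a function~$S$ of order~$\leq l$ such
  that~$\beta=\alpha^S$ is special. Special forms have order~$\leq1$. So, by
  Proposition~\ref{prop:local} and~\eqref{eq:gauge}, a ZCR of order~$\leq n$,
  $n\geq1$, has depth~$\leq n-1$.

  Let~$\alpha=A\,dx+B\,dy$ have depth~$\leq l$, where~$l\geq0$. Near a regular
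  point,
  \begin{equation*}
    A=S^{-1}\beta(D_x)S+S^{-1}D_xS .
  \end{equation*}
  This is a polynomial of degree~$\leq2$ in~$r_{l+1}$, $s_{l+1}$ with
  coefficients of order~$\leq l$. Its linear part
  is~$A_1r_{l+1}+A_2s_{l+1}$, where
  \begin{equation}\label{eq:linear}
    A_1=S^{-1}S_{r_l},\qquad A_2=S^{-1}S_{s_l}.
  \end{equation}
  (For~$l=0$ we use that~$\kappa$ is homogeneous quadratic in~$r_1$, $s_1$.)

  Being such a polynomial is expressed by the vanishing of partial
  derivatives, and regular points are dense. Thus~$A$ is such a polynomial on
  all of~$\B$, and~$A_1$, $A_2$ are smooth on~$\B$. By~\eqref{eq:linear} and
  density, the form~$A_1\,dr_l+A_2\,ds_l$ is flat along the
  $(r_l,s_l)$-rectangles of the box. Integrating it from a fixed point of the
  rectangle, we get a solution~$S_0\colon\B\to\Gr$ of~\eqref{eq:linear} of
  order~$\leq l$. For every local~$S$ as above, $SS_0^{-1}$ is independent
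  of~$r_l$ and~$s_l$, and it transforms~$\alpha^{S_0}$ to~$\beta$.
  So~$\alpha^{S_0}$ has depth~$\leq l-1$.

  After finitely many steps we reach depth~$-1$. Then~$\alpha$ itself is
  special near every regular point. By density again, its coefficients are
  polynomials in~$r_0,s_0,r_1,s_1$ of bounded degree that depend smoothly
  on~$p$. For fixed~$p$, the form~$\alpha$ is a combination
  of~$\theta_2,\dots,\theta_K,\kappa$ with constant coefficients on an open
  part of the fiber, and hence on the whole fiber. By linear independence,
  these coefficients are smooth in~$p$.
\end{proof}

\section{The universal property}
\label{sec:main}

Let~$\alpha$ be a special ZCR on a box~$\B$, and let~$U$ be the projection
of~$\B$ to the $p$-space. Substitute~\eqref{eq:special} into~\eqref{eq:ZC} and
use~$d_h\kappa=0$. The coefficient of~$v_1^2$ gives
\begin{equation}\label{eq:c}
  V_ic+[f_i,c]=0,\qquad i\geq2,
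\end{equation}
and what remains is~\eqref{eq:witt}. Thus, for each~$p\in U$, the
map~$e_n\mapsto f_n(p)$, $n\geq m$, and the element~$c(p)$ form an admissible
pair. We call it the \emph{isotropy pair} of~$\alpha$ at~$p$. A gauge
transformation~$S(p)$ conjugates this pair by~$S(p)$.

\begin{lemma}\label{lem:isotropy}
  Two special ZCRs on~$\B$ with the same isotropy pair at a point~$p_0\in U$
  are gauge equivalent.
\end{lemma}

\begin{proof}
  Given a special ZCR, define a connection form~$\Gamma$ on~$U$
  by~$\Gamma(V_i)=f_i$, $2\leq i<m$. By~\eqref{eq:witt}, its curvature is
  \begin{equation}\label{eq:curv}
    R(V_i,V_j)=
    \begin{cases}
      (j-i)f_{i+j},&i+j\geq m,\\
      0,&i+j<m.
    \end{cases}
  \end{equation}
  By~\eqref{eq:witt} and~\eqref{eq:c}, the covariant derivatives
  of~$f_n$, $n\geq m$, and of~$c$ along~$V_i$ are~$(n-i)f_{n+i}$ and~$0$.

  The set~$U$ is convex. Parallel transport along the rays from~$p_0$ gives a
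  gauge transformation~$S(p)$ with~$S(p_0)=1$, after
  which~$\Gamma_p(p-p_0)=0$. In this gauge, the
  collection~$(f_m,\dots,f_K,c)$ satisfies along each ray a linear system of
  ordinary differential equations whose scalar coefficients do not depend on
  the ZCR. So this collection is determined by the isotropy pair at~$p_0$.
  By~\eqref{eq:curv}, so is~$R$. Finally, in the radial gauge
  \begin{equation*}
    \Gamma_p(\xi)=\int_0^1t\,R_{p_0+t(p-p_0)}(p-p_0,\xi)\,dt ,
  \end{equation*}
  which determines~$f_2,\dots,f_{m-1}$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}
  Let~$m\geq5$, let~$\B$ be a box in~$\E_m$ \textup{(}for instance, $\E_m$
  itself\textup{)}, and let~$\g$ be a finite-dimensional Lie algebra. Every
  $\g$-valued ZCR on~$\B$ is gauge equivalent to
  \begin{equation*}
    \alpha_{\rho,c}=\rho(\Omega_m)+c\,\kappa
  \end{equation*}
  for some admissible pair~$(\rho,c)$. Two such forms are gauge equivalent if
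  and only if their pairs are conjugate by an element of~$\Gr$. Thus the gauge
  classes are in bijection with~$\operatorname{Hom}(L_m\oplus\R,\g)/\Gr$.
\end{theorem}

\begin{proof}
  By~\eqref{eq:Omega} and Lemma~\ref{lem:tail}, the ZCR~\eqref{eq:normal} is
  special, and its isotropy pair at~$p$ is~$(\rho\circ\sigma_p,c)$.
  Since~$\sigma_p$ induces an automorphism of~$L_m/L_{K+1}$, every admissible
  pair occurs in this way at a given point~$p_0$. The first assertion now
  follows from Proposition~\ref{prop:global} and Lemma~\ref{lem:isotropy}.

  Suppose that~$\alpha_{\rho',c'}=\alpha_{\rho,c}^S$. Both forms have
  order~$\leq1$, so~$S$ has order~$\leq0$. The right-hand side
  of~\eqref{eq:gauge} has no terms linear in~$r_1$, $s_1$, and
  hence~$S=S(p)$. Comparing the isotropy pairs at~$p_0$, we
  get~$\rho'=\Ad_{S(p_0)}\circ\rho$ and~$c'=\Ad_{S(p_0)}c$. Conversely,
  conjugate pairs are related by a constant gauge transformation.
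\end{proof}

The first consequence answers question~(a) of the Introduction. For~$m=5$, it
says that the smallest algebra for the expanded Lax pair over~$\E$
is~$\hat L_5$.

\begin{corollary}
  Let~$k>m$, and regard~$\varpi$ modulo~$\hat L_k$ as an $L_2/L_k$-valued ZCR
  on a box in~$\E_m$. It is gauge equivalent to a ZCR with values in a
  subalgebra~$\g'$ if and only if~$\g'\supset L_m/L_k$.
\end{corollary}

\begin{proof}
  The substitution~$M$ is the exponential of an $\hat L_2$-valued function
  of~$p$. So, by~\eqref{eq:conj}, our ZCR is equivalent to~$\alpha_{\rho,0}$,
  where~$\rho\colon L_m\to L_2/L_k$ is the natural map. This proves
  sufficiency. If the ZCR reduces to~$\g'$, then the Theorem for~$\g'$ gives a
  normal form~$\alpha_{\rho',c'}$ with values in~$\g'$. By the Theorem
  for~$L_2/L_k$, the map~$\rho'$ is conjugate to~$\rho$. The image of~$\rho$
  is the ideal~$L_m/L_k$, so~$\rho'$ has the same image.
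\end{proof}

The remaining consequences concern question~(b).

\begin{corollary}
  Every finite-dimensional ZCR of the Gibbons--Tsarev equation, or of
  any~$\E_m$, is gauge equivalent to one with values in a nilpotent
  subalgebra. In particular, an $\mathfrak{sl}_n$-valued ZCR, $n\geq2$, of any
  order reduces to a proper subalgebra.
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:tail}, the algebra~$\rho(L_m)+\R c$ is nilpotent.
\end{proof}

\begin{corollary}
  The classes of~$\omega_m,\dots,\omega_{2m}$ and~$\kappa$ form a basis
  of~$\Cl(\E_m)$, so that~$\dim\Cl(\E_m)=m+2$. In particular, the space of
  local conservation laws of Equation~\eqref{eq:GT} has dimension seven.
\end{corollary}

\begin{proof}
  Take~$\g=\R$ and note that~$[L_m,L_m]=L_{2m+1}$.
\end{proof}

\begin{corollary}
  Every finite-dimensional ZCR on~$\E_\infty$ is gauge equivalent
  to~$c\,\kappa$, where~$c\in\g$ is unique up to conjugation. In particular,
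  $\Cl(\E_\infty)$ is one-dimensional and is spanned by the class of~$\kappa$.
\end{corollary}

\begin{proof}
  A ZCR on~$\E_\infty$ comes from some~$\E_m$, where it is equivalent
  to~$\alpha_{\rho,c}$. Lifted to~$\E_{m'}$ with~$m'>K$, this form is special
  and has the isotropy pair~$(0,c)$. By Lemma~\ref{lem:isotropy}, it is
  equivalent to~$c\,\kappa$. Any gauge transformation also comes from a finite
  level, so uniqueness follows from the Theorem.
\end{proof}

Thus the Lax pair~\eqref{eq:lax}, supplemented by a potential of~$\kappa$,
trivializes every finite-dimensional zero-curvature representation of the
Gibbons--Tsarev equation, and this potential cannot be omitted.

\end{document}
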